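\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\Forb}{Forb}
\DeclareMathOperator{\Acc}{Acc}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\Afin}{\mathcal A_{\mathrm{fin}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Accumulation points of the edit distance function\\ for one forbidden graph}
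\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A point $p\in[0,1]$ is an accumulation point of a hereditary property if no finite set of colored regularity graphs computes its edit distance function near $p$.
Cox, Martin and McGinnis produced one at $p=1/4$ by forbidding infinitely many graphs, and asked whether finitely many forbidden graphs can produce one in $(0,1)$.
We show that a finite forbidden family has only finitely many accumulation points, and that any finite set of points arising from finite families is the exact set of accumulation points for a single forbidden graph.
We determine the closure of the set of these points.
The largest one below $1/2$ is $0.24876\ldots$, so $1/4$ never occurs, whereas $1/n$ occurs for every $n\geq5$.
Finally, we prove the conjecture of Cox, Martin and McGinnis that $\Forb(K_{s,t})$ has no accumulation point in $(0,1]$.
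\end{abstract}

\section{Introduction}

For a family $\F$ of graphs, $\Forb(\F)$ is the class of graphs with no induced subgraph in $\F$.
The classes of this form are the \emph{hereditary properties}, and $\Forb(H)=\Forb(\{H\})$ is called \emph{principal}.
We always assume that $\F$ is nonempty and that $\Forb(\F)$ is \emph{non-trivial}, meaning that it has members of every order.

\paragraph{The edit distance function.}
Let $\HH$ be a hereditary property.
For a graph $G$ on $n$ vertices, $\dist(G,\HH)$ is the least number of adjacencies that must be changed to move $G$ into $\HH$, divided by $\binom n2$.
Following Balogh and Martin~\cite{BM}, set
\[
\ed_\HH(p)=\limsup_{n\to\infty}\ \max\Bigl\{\dist(G,\HH): |V(G)|=n,\ |E(G)|=\bigl\lfloor p\tbinom n2\bigr\rfloor\Bigr\}.
\]
This function is continuous on $[0,1]$; see the survey~\cite{Survey}.

\paragraph{Computing the edit distance function.}
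A \emph{colored regularity graph} (CRG) is a complete graph $K$ whose vertices are black or white and whose edges are black, white or gray.
A graph $F$ \emph{embeds} in $K$, written $F\mapsto K$, if some map $V(F)\to V(K)$ sends each edge to a black vertex or a non-white edge, and each non-edge to a white vertex or a non-black edge.
We write $\F\mapsto K$ if some member of $\F$ embeds in $K$.

Let $M_K(p)$ be the matrix with entry $p$ at white vertices and edges, $1-p$ at black vertices and edges, and $0$ at gray edges.
Let $g_K(p)$ be the minimum of $\ip{x}{M_K(p)x}$ over probability vectors $x$.
By results of Balogh--Martin~\cite{BM} and Marchant--Thomason~\cite{MT},
\begin{equation}\label{eq:min}
\ed_{\Forb(\F)}(p)=\min\{g_K(p):\F\not\mapsto K\}.
\end{equation}

\paragraph{Accumulation points.}
A point $p_0\in[0,1]$ is \emph{regular} for $\Forb(\F)$ if one finite set of CRGs supplies the minimum in \eqref{eq:min} for all $p$ in a neighborhood of $p_0$.
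Otherwise it is an \emph{accumulation point}.
Write $\Acc(\F)$ for the set of accumulation points, and put
\[
\Afin=\bigcup_{\F\text{ finite}}\Acc(\F).
\]
Taking complements shows that $\Afin$ is symmetric about $1/2$.

Martin~\cite{Survey} conjectured that every point of $(0,1)$ is regular, and Martin and Riasanovsky~\cite[Theorem 39]{MR} proved this for the points of $\bigl(\frac{3-\sqrt5}2,\frac{\sqrt5-1}2\bigr)$.
Cox, Martin and McGinnis~\cite{CMM} refuted the conjecture by showing that $1/4\in\Acc(\{K_{1,4},C_5,C_6,\dots\})$.
They also showed that $0\in\Acc(K_{3,3})$.
They asked whether $\Afin$ meets $(0,1)$, expecting that it does not.
They further conjectured that $\Acc(\F)$ is always finite, and that it always misses one of $(0,1/2]$ and $[1/2,1)$.
Kitaev and Martin~\cite{KM} found that comparability graphs, which also have infinitely many minimal forbidden graphs, require infinitely many CRGs near $3/4$, and they repeated these problems.

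Our main result proves the finiteness conjecture for finite families, and shows that finiteness is the only restriction on which points of $\Afin$ occur together.

\begin{theorem}\label{thm:main}
If $\F$ is finite, then $\Acc(\F)$ is finite.
Conversely, for every finite set $S\subseteq\Afin$ there is a single graph $H$ with $\Acc(H)=S$.
\end{theorem}

We next locate these points.
For $k\geq1$, let $\beta_k$ be the positive root of $x^{k+1}=1+x+\dots+x^{k-1}$ and set $\alpha_k=\beta_k^{1/2}+\beta_k^{-1/2}$.
These are Hoffman's numbers~\cite{Hoffman}; they increase from $\alpha_1=2$ to the limit $\alpha_\infty=\sqrt{2+\sqrt5}$.
Put $p_k=1/(2+\alpha_k)$, so that
\[
p_1=1/4,\qquad p_2=0.24876\ldots,\qquad p_\infty=0.24641\ldots.
\]

\begin{theorem}\label{thm:location}
The closure of $\Afin\cap[0,1/2]$ is
\[
[0,p_\infty]\cup\{p_2,p_3,p_4,\dots\}.
\]
Moreover, $\Afin$ contains $p_k$ for $2\leq k\leq\infty$ and $1/n$ for every integer $n\geq5$.
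\end{theorem}

Thus Martin's conjecture holds on $(p_2,1-p_2)$ for all finite families, and it fails at both ends of this interval for one principal property.
In particular, the example at $1/4$ in~\cite{CMM} cannot be made finite, and the conjecture about the two halves of $(0,1)$ fails for a principal property.

Theorem~\ref{thm:location} comes from a spectral criterion.
Call a class $\CC$ of graphs \emph{local} if it is defined by finitely many forbidden subgraphs, not necessarily induced or connected.
Let $\rho(G)$ be the spectral radius of $G$, and let $\rho(\CC)=\sup_{G\in\CC}\rho(G)$.

\begin{theorem}\label{thm:spectral}
Let $p\in(0,1/2)$ and $\lambda=1/p-2$.
\begin{enumerate}[label=(\arabic*)]
\item If $p\in\Afin$, then $\lambda=\rho(\CC)$ for some local class $\CC$. Furthermore, $\lambda$ is a limit point of the set of spectral radii of graphs, and $\lambda\neq2$.
\item If $\lambda=\rho(\CC)$ for a local class $\CC$ in which the supremum is not attained, then $p\in\Afin$.
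\end{enumerate}
\end{theorem}

This criterion is necessary and sufficient unless $\lambda$ is the spectral radius of a finite graph.
For those values we do not obtain a general equivalence.

The passage from finite families to single graphs preserves the entire edit distance function, up to an explicit transformation.

\begin{theorem}\label{thm:single}
For every finite family $\F$ there are a graph $H$ and a positive integer $a$ such that $\Acc(H)=\Acc(\F)$ and
\[
\frac1{\ed_{\Forb(H)}(p)}=\frac1{\ed_{\Forb(\F)}(p)}+\frac a{\min\{p,1-p\}}\qquad\text{for all }p\in(0,1).
\]
\end{theorem}

Lastly, Cox, Martin and McGinnis~\cite{CMM} proved that $\Acc(K_{t,t})\subseteq\{0\}$ and conjectured the same for every $K_{s,t}$.
We confirm this in a stronger form.

\begin{theorem}\label{thm:multi}
If $\F$ is a finite family of complete multipartite graphs, then $\Forb(\F)$ has no accumulation point in $(0,1]$.
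\end{theorem}

\paragraph{Outline of the paper.}
Section~\ref{sec:prelim} rewrites \eqref{eq:min} in terms of adjacency matrices.
Section~\ref{sec:structure} describes the optimal CRGs near an accumulation point, which gives all of our restrictions on $\Acc(\F)$.
Section~\ref{sec:construct} builds finite families with prescribed accumulation points, and Section~\ref{sec:single} converts them into single graphs.
Section~\ref{sec:remarks} lists open problems.

\section{Preliminaries}\label{sec:prelim}

We write $|G|$ for the order of $G$, $\omega(G)$ for its clique number, $G\vee G'$ for the join, and $K_k(m)$ for the complete $k$-partite graph with parts of size $m$.
For a vector $x$ and a set $U$ of coordinates, $x(U)=\sum_{u\in U}x_u$, and $x_U$ agrees with $x$ on $U$ and is zero elsewhere.
Also, $a_+=\max\{a,0\}$.

For an infinite graph $Z$ of bounded degree, $\rho(Z)$ is the supremum of the spectral radii of its finite subgraphs.
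If $Z$ is connected, this supremum is not attained, by the Perron--Frobenius theorem.

Replacing $\F$ by the family $\overline\F$ of complements exchanges $p$ and $1-p$, and $1/2$ is always regular~\cite{MR}.
We therefore work with $p\leq1/2$.

Let $0<p\leq1/2$.
Marchant and Thomason~\cite[Lemma 3.23]{MT} showed that every CRG has a sub-CRG with the same value of $g$ at $p$ in which no edge is black and every white edge joins two black vertices.
We record such a CRG as a \emph{pair} $(w,G)$, where $w$ is the number of white vertices and $G$ is the graph of gray edges on the black vertices.
We allow $G=\emptyset$, and we identify $G$ with $(0,G)$.
Thus $F\mapsto(w,G)$ means that $V(F)$ splits into $w$ independent sets and cliques $C_u$ for $u\in V(G)$, all possibly empty, with no edge between $C_u$ and $C_v$ when $u,v$ are distinct and nonadjacent.

Write $(w',G')\leq(w,G)$ if $w'\leq w$ and $G'$ is isomorphic to a subgraph of $G$, and set $(w,G)\oplus(w',G')=(w+w',G\vee G')$.
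Let $\K_\F$ be the class of pairs $K$ with $\F\not\mapsto K$.
It is closed downward.
If some member of $\F$ has at most $t$ vertices, then $w+\omega(G)<t$ for all $(w,G)\in\K_\F$.

For $\lambda\geq0$ and a graph $G$ with adjacency matrix $A$, let $N=J+\lambda I-A$, where $J$ is the all-ones matrix.
The entries of $N$ are nonnegative.
Define
\begin{equation}\label{eq:phi}
\Phi_\lambda(x)=2\ip\one x-\ip x{Nx}=1-\bigl(1-\ip\one x\bigr)^2+\ip x{(A-\lambda I)x},
\end{equation}
and put $\nu_\lambda(G)=\max_{x\geq0}\Phi_\lambda(x)$, $\nu_\lambda(\emptyset)=0$ and $\nu_\lambda(w,G)=w+\nu_\lambda(G)$.
A nonempty graph is \emph{$\lambda$-core} if deleting any vertex decreases $\nu_\lambda$.
The following facts are standard in other normalizations; compare~\cite{MT,Sym,MR}.

\begin{prop}\label{prop:basic}
Let $\lambda\geq0$ and let $G$ be a nonempty graph.
\begin{enumerate}[label=(\alph*)]
\item $\nu_\lambda$ is monotone under $\leq$ and additive under $\oplus$, and $\nu_\lambda(w,K_b)=w+b/(1+\lambda)$.
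\item $\nu_\lambda(G)\leq\bigl(1/\omega(G)+\lambda/|G|\bigr)^{-1}\leq\omega(G)=\nu_0(G)$.
\item If $y\geq0$ is an eigenvector for $\rho(G)$ with $\ip\one y=1$, then $\nu_\lambda(G)\geq1+(\rho(G)-\lambda)\|y\|^2$. If $\rho(G)\leq\lambda$, then $\nu_\lambda(G)\leq1$.
\item If $G$ is $\lambda$-core and $x\geq0$ maximizes $\Phi_\lambda$, then $x>0$, $Nx=\one$, $\ip\one x=\nu_\lambda(G)$, and $N$ is positive semidefinite.
\end{enumerate}
\end{prop}
\begin{proof}
Part (a) is a direct computation, since $N$ is block diagonal for a join.
Optimizing over the scale of $x$ shows that $1/\nu_\lambda(G)$ is the minimum of $\ip x{Nx}$ over probability vectors.
For these vectors, $\|x\|^2\geq1/|G|$, and $\ip x{(J-A)x}\geq1/\omega(G)$ by the Motzkin--Straus theorem~\cite{MS}.
This gives (b).
Part (c) is read off from \eqref{eq:phi}.
In (d), $x$ has full support by definition, and the rest follows from the first- and second-order conditions at an interior maximum.
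\end{proof}

If $\lambda=1/p-2$, then $M_G(p)=pN$, and hence $\nu_\lambda(K)=p/g_K(p)$ for every nonempty pair $K$.
For a class $\K$ of pairs, let $f_\K(\lambda)=\sup_{K\in\K}\nu_\lambda(K)$.
By \eqref{eq:min},
\begin{equation}\label{eq:f}
f_{\K_\F}(\lambda)=\frac p{\ed_{\Forb(\F)}(p)},
\end{equation}
so this function is continuous, and the supremum is attained.

Call $\lambda_0\in(0,\infty]$ an \emph{accumulation point of $\K$} if no finite subclass computes $f_\K(\lambda)$ for all real $\lambda$ near $\lambda_0$.
A CRG has finitely many sub-CRGs.
Hence $p\in[0,1/2)$ lies in $\Acc(\F)$ if and only if $1/p-2$ is an accumulation point of $\K_\F$.

\section{Optimal CRGs near an accumulation point}\label{sec:structure}

In this section $\F$ is finite and $t$ is the largest order of a member of $\F$.
We abbreviate $\K=\K_\F$ and $f=f_\K$.

\begin{defn}
The \emph{trace} of a pair $L$ is the set of graphs on at most $t$ vertices that embed in $L$.
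The \emph{link} of $L$ is the class of graphs $B$ for which $L\oplus B\in\K$.
\end{defn}

A graph embeds in $L\oplus B$ exactly when its vertices split into a part that embeds in $L$ and a part that embeds in $B$.
So the trace determines the link, and \emph{there are only finitely many links}.
An embedding of a member of $\F$ uses at most $t$ vertices of $B$, so every link is a local class.

\begin{theorem}\label{thm:structure}
Let $\lambda\in(0,\infty)$ be an accumulation point of $\K$.
Then some link $\CC$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\rho(\CC)=\lambda$, and $\CC$ contains connected graphs of arbitrarily large order.
\item If some member of $\CC$ has spectral radius $\lambda$, then there are an infinite connected graph $Z$, all of whose finite subgraphs lie in $\CC$, and a positive summable vector $z$ with $A_Zz=\lambda z$.
\end{enumerate}
\end{theorem}

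Note that the members of this link have maximum degree at most $\lambda^2$, because $\rho(K_{1,d})=\sqrt d$.

The principle that many black vertices can imitate one white vertex appears in~\cite{MT} and~\cite[Section 4.1]{CMM}.
The next lemma finds a set of black vertices that plays this role.
It combines Ramsey's theorem with positive semidefiniteness, a method from the study of equiangular lines and spherical two-distance sets~\cite{Bukh,BDKS,JTYZZ}.

\begin{lemma}\label{lem:split}
Let $(\lambda_n)$ be bounded, and let $G_n$ be $\lambda_n$-core with $\omega(G_n)<t$ and $|G_n|\to\infty$.
Let $x=x^{(n)}$ maximize $\Phi_{\lambda_n}$.
There are partitions $V(G_n)=B_n\sqcup R_n$ such that
\begin{enumerate}[label=(\roman*)]
\item $|B_n|\to\infty$, and for large $n$ every set of at most $t$ vertices of $R_n$ has at least $t$ common neighbors in $B_n$;
\item $x(B_n)\to1$;
\item $\max_{u\in B_n}r_u\to0$, where $r_u$ is the total $x$-weight of the non-neighbors of $u$ in $R_n$.
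\end{enumerate}
\end{lemma}
\begin{proof}
By Ramsey's theorem, $G_n$ has an independent set $U$ with $|U|\to\infty$.
Suppose that $u\notin U$ has $k$ non-neighbors and $k$ neighbors in $U$.
Let $y$ be $1$ on the former, $-1$ on the latter and $0$ elsewhere.
Then $(Ny)_u=k$ and $\ip y{Ny}=2k\lambda_n$.
Since $N$ is positive semidefinite, every vector $y$ satisfies
\begin{equation}\label{eq:cs}
(Ny)_u^2\leq(1+\lambda_n)\ip y{Ny}.
\end{equation}
Hence $k\leq2\lambda_n(1+\lambda_n)\leq C$ for a constant $C$.

Let $B_n$ consist of the vertices with at most $C$ neighbors in $U$, and let $R_n$ be the rest.
Then $U\subseteq B_n$, and each vertex of $R_n$ has at most $C$ non-neighbors in $U$.
This gives (i).

Let $e$ be the uniform probability vector on $U$.
Then $Ne=\one_{B_n}+o(1)$, uniformly over the coordinates.
As $\ip\one x<t$, we get $1=\ip e{Nx}=x(B_n)+o(1)$, which is (ii).

Finally, take $y=x_{B_n}-e$.
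Since $Nx_{B_n}\leq Nx=\one$,
\[
\ip y{Ny}\leq x(B_n)-2x(B_n)+1+o(1)=o(1).
\]
By \eqref{eq:cs}, $Ny=o(1)$ uniformly.
For $u\in B_n$ we conclude that $r_u=1-(Nx_{B_n})_u=1-(Ne)_u+o(1)=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
For each $\mu>0$, choose a pair $(w,G)\in\K$ attaining $f(\mu)$, with $w$ as large as possible and then $|G|$ as small as possible.
The graph $G$ is empty or $\mu$-core.
If these graphs had bounded order for $\mu$ near $\lambda$, then finitely many pairs would compute $f$ there.
So there are $\lambda_n\to\lambda$ whose chosen pairs $(w,G_n)$ have a common $w$ and satisfy $|G_n|\to\infty$.
Apply Lemma~\ref{lem:split}.
We identify subsets of $V(G_n)$ with the subgraphs they induce.

\begin{claim}\label{cl:conn}
For large $n$, the graph $B_n$ is connected and $\rho(B_n)>\lambda_n$.
\end{claim}
\begin{proof}
First, $(w+1,R_n)\in\K$.
Indeed, an embedding of $F\in\F$ in this pair uses at most $t$ vertices of $R_n$.
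By (i), the independent set sent to the last white vertex could be sent instead to distinct common neighbors of these vertices in $B_n$, giving $F\mapsto(w,G_n)$.
Writing $\Phi=\Phi_{\lambda_n}$, the maximality of $w$ now gives $1+\nu_{\lambda_n}(R_n)<\Phi(x)$.

Set $s=x(B_n)$ and $c=\Phi(x_{R_n})+2s-s^2$, so that $c<\Phi(x)$.
Let $q(y)=\ip y{(A-\lambda_nI)y}$.
If $y\geq0$ is supported on $B_n$ and has sum $s$, then
\[
\Phi(x_{R_n}+y)=c-2\ip ry+q(y).
\]
Write $x_{B_n}=\sum_j\theta_jy_j$, where $y_j\geq0$ has sum $s$ and is supported on the $j$th component of $B_n$.
Then $\theta_j>0$, $\sum_j\theta_j=1$ and
\[
\Phi(x)=\sum_j\theta_j\bigl(c-2\ip r{y_j}+\theta_jq(y_j)\bigr).
\]
For some $j$ the expression in parentheses is at least $\Phi(x)>c$.
For this $j$ we have $q(y_j)>0$, and so $\rho(B_n)>\lambda_n$.
If $\theta_j<1$, then $\Phi(x_{R_n}+y_j)>\Phi(x)$, which is impossible.
Hence $B_n$ has only one component.
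\end{proof}

We next place the graphs $B_n$ in a common link.
Consider all traces $T$ for which, along some subsequence, there are sets $R_n'\subseteq R_n$ such that $x(R_n\setminus R_n')\to0$ and $(w,R_n')$ has trace $T$.
Such traces exist, as we may take $R_n'=R_n$.
Choose one that is minimal under inclusion, pass to its subsequence, and let $\CC$ be the corresponding link.

\begin{claim}\label{cl:link}
$B_n\in\CC$ for large $n$.
\end{claim}
\begin{proof}
Otherwise, for infinitely many $n$ there is $S_n\subseteq B_n$ with $|S_n|\leq t$ and $S_n\notin\CC$.
Let $R_n''$ be the common neighborhood of $S_n$ in $R_n'$.
By (iii), $x(R_n\setminus R_n'')\to0$.
The trace of $(w,R_n'')$ is contained in $T$, so by minimality it equals $T$ for infinitely many of these $n$.
But $(w,R_n'')\oplus S_n\leq(w,G_n)$, which shows that $S_n\in\CC$, a contradiction.
\end{proof}

Pass to a subsequence along which $\|x_{R_n}\|^2\to\sigma_R$ and $\|x_{B_n}\|^2\to\sigma_B$.
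Since $Nx_{R_n'}\leq\one$, part (ii) gives
\[
\Phi_{\lambda_n}(x_{R_n'})\geq x(R_n')=f(\lambda_n)-w-1+o(1).
\]
Fix $Y\in\CC$ and $\mu>0$.
Then $(w,R_n')\oplus Y\in\K$, so
\[
f(\mu)\geq w+\Phi_{\lambda_n}(x_{R_n'})+(\lambda_n-\mu)\|x_{R_n'}\|^2+\nu_\mu(Y).
\]
Letting $n\to\infty$, we obtain
\begin{equation}\label{eq:compare}
f(\mu)\geq f(\lambda)+(\lambda-\mu)\sigma_R+\nu_\mu(Y)-1\qquad\text{for all }Y\in\CC\text{ and }\mu>0.
\end{equation}
At $\mu=\lambda$ this says $\nu_\lambda(Y)\leq1$, so $\rho(Y)\leq\lambda$ by Proposition~\ref{prop:basic}(c).
Together with Claims~\ref{cl:conn} and~\ref{cl:link}, this gives $\lambda_n<\rho(B_n)\leq\lambda$ for large $n$, and (a) follows.

For (b), let $Y\in\CC$ have $\rho(Y)=\lambda$, and take $y$ as in Proposition~\ref{prop:basic}(c).
Applying \eqref{eq:compare} with $\mu=\lambda_n$ gives
\[
f(\lambda_n)-f(\lambda)\geq(\lambda-\lambda_n)\bigl(\sigma_R+\|y\|^2\bigr).
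\]
On the other hand, $f(\lambda)\geq w+\Phi_\lambda(x)=f(\lambda_n)-(\lambda-\lambda_n)\|x\|^2$.
As $\lambda_n<\lambda$, we get $\|x\|^2\geq\sigma_R+\|y\|^2$, and so $\sigma_B\geq\|y\|^2>0$.
Since $x(B_n)\to1$, the largest weight in $B_n$ stays bounded away from $0$.

Root $B_n$ at a vertex of largest weight.
Degrees and weights are bounded.
By a diagonal argument, along a subsequence the rooted balls of each radius stabilize and their weights converge.
Let $Z$ be the limiting graph and $z\geq0$ the limiting weights.
The graph $Z$ is connected and its finite subgraphs lie in $\CC$.
It is infinite because $B_n$ is connected and $|B_n|\to\infty$.
Also, $z\neq0$ and $\sum_uz_u\leq1$.
At $u\in B_n$, the equation $Nx=\one$ reads
\[
(A_{B_n}x_{B_n})_u=\lambda_nx_u+\bigl(x(B_n)-1\bigr)+r_u.
\]
By (ii) and (iii), $A_Zz=\lambda z$.
Connectivity then forces $z>0$.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:main}]
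There are finitely many links, so $\Acc(\F)\cap(0,1/2)$ is finite by Theorem~\ref{thm:structure}(a).
The same applies to $\overline\F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}(1)]
Take $\CC$ from Theorem~\ref{thm:structure}.
If $\rho(\CC)=\lambda$ is not attained, then $\lambda$ is a limit point of spectral radii.
If it is attained, take $Z$ and $z$ from part (b).
The Rayleigh quotients of finite truncations of $z$ tend to $\lambda$, so $\rho(Z)=\lambda$.
No finite subgraph of $Z$ attains this value, so again $\lambda$ is a limit point.

Suppose that $\lambda=2$.
The class $\CC$ has bounded degree and contains large connected graphs, so it contains all paths.
Being local, it also contains all sufficiently long cycles, and these have spectral radius $2$.
Thus $Z$ exists, and its finite subgraphs have spectral radius less than $2$.
Cycles, $K_{1,4}$, and trees with two vertices of degree at least $3$ all have spectral radius at least $2$~\cite{Smith}.
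Hence $Z$ has at most one vertex of degree greater than $2$, and it contains a ray of vertices of degree $2$.
Along this ray $z$ is an arithmetic progression of positive numbers, which contradicts summability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Each member of $\overline\F$ is a disjoint union of at most $t$ cliques, so it embeds in every pair with at least $t$ black vertices.
Thus $\K_{\overline\F}$ is finite, and $\Acc(\F)$ misses $(1/2,1]$.

Suppose that $\lambda\in(0,\infty)$ is an accumulation point of $\K_\F$.
Let $\CC$, the link of a pair $L$, be given by Theorem~\ref{thm:structure}.
Let $d$ be the largest degree occurring in $\CC$, so that $\lambda\leq d$ and $K_{1,d}\in\CC$.
Let $Y$ be a finite $d$-regular graph with no cycle of length at most $t$~\cite{ES}.
We claim that $Y\in\CC$.

If not, some $F\in\F$ embeds in $L\oplus Y$.
The part $F'$ of $F$ sent to $Y$ is complete multipartite.
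If $F'$ has no edges, then it embeds in any member of $\CC$ with at least $t$ vertices.
Otherwise $F'$ is connected and has diameter at most $2$.
Its image then induces a tree of diameter at most $2$ in $Y$, so $F'\mapsto K_{1,d}$.
In both cases $F\mapsto L\oplus B$ for some $B\in\CC$, a contradiction.

Hence $Y\in\CC$ and $\rho(Y)=d=\lambda$.
Take $Z$ and $z$ from Theorem~\ref{thm:structure}(b).
Being summable, $z$ has a largest entry.
Since $A_Zz=dz$ and all degrees are at most $d$, every neighbor of a vertex of largest weight also has largest weight.
So $z$ is a positive constant on an infinite graph, a contradiction.
\end{proof}

\section{Constructing accumulation points}\label{sec:construct}

We first characterize the classes $\K_\F$ with $\F$ finite, so that we can build them without naming $\F$.

\begin{defn}
A class $\K$ of pairs is \emph{admissible} if the following hold.
\begin{enumerate}[label=\Roman*.]
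\item $\K$ is closed downward and contains a pair other than $(0,\emptyset)$.
\item $w+\omega(G)$ is bounded over $(w,G)\in\K$.
\item There is an $n$ such that every $(w,G)\notin\K$ has a \emph{witness}: a set $U\subseteq V(G)$ with $|U|\leq n$ and $(w,G[U])\notin\K$.
\item If $(w,G\vee\overline{K_m})\in\K$ for all $m$, then $(w+1,G)\in\K$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{lem:admissible}
A class is admissible if and only if it equals $\K_\F$ for a finite family $\F$.
\end{lemma}
\begin{proof}
Properties I--III are clear for $\K_\F$.
Property IV holds because an independent set sent to a white vertex can be sent injectively to $\overline{K_m}$ instead.

Conversely, let $\K$ be admissible and let $c$ be the bound in II.
By II and III, there are finitely many minimal pairs outside $\K$.
For each such pair $(w,G)$ we find a graph $F$ that embeds in $(w,G)$ but in no member of $\K$.
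These graphs form a family with $\K_\F=\K$, and $\Forb(\F)$ is non-trivial by I.

Applying IV repeatedly, choose $m$ such that
\begin{equation}\label{eq:outside}
(w-k,G\vee K_k(m))\notin\K\qquad\text{for }0\leq k\leq w.
\end{equation}
Let $M>c^{|G|}+|G|+wm$.
Define $G^*$ on $V(G)\times[M]$ by joining $(u,i)$ to $(v,j)$ when $i\neq j$ and $u,v$ are equal or adjacent.
Then $F=G^*\vee K_w(M)$ embeds in $(w,G)$.

Suppose that $\phi$ embeds $F$ in $(w',G')\in\K$.
Each clique $\{u\}\times[M]$ has at most $c$ images.
So there are $i\neq j$ such that $\phi(u,i)=\phi(u,j)$ for every $u$; call this vertex $\psi(u)$.
It is black, since $(u,i)$ and $(u,j)$ are adjacent.
The map $\psi$ is injective, since $V(G)\times\{i\}$ is independent.
It preserves edges, since $(u,i)$ and $(v,j)$ are adjacent when $uv\in E(G)$.

A white vertex receives vertices from at most one part of $K_w(M)$.
So at least $k=(w-w')_+$ parts are sent entirely to black vertices, each of them injectively.
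From each of $k$ such parts in turn, choose $m$ vertices whose images avoid $\psi(V(G))$ and the earlier choices.
This exhibits $G\vee K_k(m)$ in $G'$, contradicting \eqref{eq:outside}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}(2)]
Let $\K=\{(0,B):B\in\CC\}\cup\{(1,\emptyset)\}$.
Since $\CC$ is local and has bounded degree, $\K$ is admissible.
By Proposition~\ref{prop:basic}(c), $f_\K(\mu)>1$ for all $\mu<\lambda$.
However, each member of $\CC$ has spectral radius less than $\lambda$.
So any finitely many members of $\K$ satisfy $\nu_\mu\leq1$ for all $\mu$ near $\lambda$.
Hence $\lambda$ is an accumulation point of $\K$, and Lemma~\ref{lem:admissible} applies.
\end{proof}

\subsection{Suprema that are not attained}

For an infinite graph $Z$, let $\CC_n(Z)$ be the class of finite graphs all of whose subgraphs on at most $n$ vertices are isomorphic to subgraphs of $Z$.
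This class is local and contains every finite subgraph of $Z$.
For related results on defining spectral conditions by finitely many forbidden subgraphs, see Jiang and Polyanskii~\cite{JP}.

\begin{lemma}\label{lem:ray}
Let $X^\infty$ be obtained from a finite connected graph $X$ by attaching a ray at a vertex $v$, and suppose that $\rho(X^\infty)>2$.
For large $n$, we have $\rho(\CC_n(X^\infty))=\rho(X^\infty)$, and this supremum is not attained.
\end{lemma}
\begin{proof}
Let $m=|X|$.
Take $n$ so large that members of $\CC_n(X^\infty)$ have maximum degree at most $m$, and any two balls of radius $2m+1$ in such a graph have at most $n$ vertices in total.
It suffices to show that $\rho(B)<\rho(X^\infty)$ for each connected member $B$.
This is clear if $B$ has maximum degree at most $2$.
So let $u$ have degree at least $3$; we show that $B$ is a subgraph of $X^\infty$.

A connected subgraph of $X^\infty$ that has more than $m$ vertices and a vertex of degree at least $3$ must contain $v$.
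If a vertex $u'$ of degree at least $3$ were at distance more than $2m$ from $u$, then the balls of radius $m$ about $u$ and $u'$ would give two disjoint such subgraphs.
So all vertices at distance more than $2m$ from $u$ have degree at most $2$.

Identify the ball $D$ of radius $2m+1$ about $u$ with a subgraph of $X^\infty$.
Then $u\in V(X)$, and any vertex at distance $2m+1$ from $u$ in $D$ lies on the ray.
Distances from $u$ in $D$ increase strictly along the ray.
So there is at most one such vertex, and it is the last vertex of the ray that lies in $D$.
The rest of $B$, if any, is a path attached to this vertex, and it can be placed along the ray.
\end{proof}

The next lemma encodes aperiodic tilings in regular graphs by a standard use of gadgets.

\begin{lemma}\label{lem:wang}
For every integer $d\geq3$, there is a local class $\CC$ with $\rho(\CC)=d$ in which the supremum is not attained.
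\end{lemma}
\begin{proof}
Berger~\cite{Berger} constructed a finite set of Wang tiles that tiles $\Z^2$ but has no doubly periodic tiling.
Fix a tiling.
For each $z\in\Z^2$ take a $4$-cycle $z_Nz_Ez_Sz_W$, and label each of its edges by its position in the cycle together with the tile at $z$.
Join $z_E$ to $(z+(1,0))_W$ and $z_N$ to $(z+(0,1))_S$ by $d-2$ parallel edges, all carrying one further label.
Number the labels by distinct positive integers.
Replace each edge of label $\ell$ by a chain of $\ell$ copies of $K_{d+1}$ minus an edge.
The copies are linked to each other and to the two endpoints by single edges at their vertices of degree $d-1$.

The result is an infinite simple $d$-regular graph $Z$.
Its original vertices are those in no triangle, so the chains and their labels can be recognized within a bounded distance.
Large squares in $\Z^2$ give finite subgraphs with average degree tending to $d$.
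Hence $\rho(\CC_n(Z))=d$ for large $n$.

A member of $\CC_n(Z)$ with spectral radius $d$ has a $d$-regular component $B$.
Fix a large radius $r$, and let $n$ be large in terms of $r$.
Every ball of radius $r+1$ in $B$ is a subgraph of $Z$.
As both graphs are $d$-regular, every ball of radius $r$ in $B$ is then isomorphic to a ball of radius $r$ in $Z$.
So $B$ encodes finitely many $4$-cycles, each carrying a tile.
Moving east and moving north are commuting permutations of these cycles, and they respect the matching rules.
Following these permutations from any one cycle gives a doubly periodic tiling of $\Z^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:location}]
Hoffman~\cite{Hoffman} proved that the limit points of spectral radii of graphs below $\alpha_\infty$ are exactly $\alpha_1,\alpha_2,\dots$.
By Theorem~\ref{thm:spectral}(1), $\Afin\cap[0,1/2]$ is therefore contained in the closed set $[0,p_\infty]\cup\{p_2,p_3,\dots\}$.

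We use two further computations from~\cite{Hoffman}; see also~\cite[Section 2]{JP}.
If $X$ is a path whose ends are at distances $1$ and $k$ from $v$, then $\rho(X^\infty)=\alpha_k$.
If both distances are $2$, then $\rho(X^\infty)=\alpha_\infty$.
So $p_k\in\Afin$ for $2\leq k\leq\infty$, by Lemma~\ref{lem:ray} and Theorem~\ref{thm:spectral}(2).
Likewise, Lemma~\ref{lem:wang} gives $1/(d+2)\in\Afin$ for $d\geq3$.

Finally, let $\lambda>\alpha_\infty$.
Shearer~\cite{Shearer} constructed caterpillars $X_1\subsetneq X_2\subsetneq\cdots$ with $\rho(X_i)\to\lambda$.
Their union is infinite and connected, and has bounded degree.
It therefore contains a ray that meets $X_i$ exactly in its first vertex.
For this ray, $\rho(X_i)\leq\rho(X_i^\infty)\leq\lambda$.
By Lemma~\ref{lem:ray} and Theorem~\ref{thm:spectral}(2), $1/(\lambda+2)$ lies in the closure of $\Afin$.
\end{proof}

\subsection{Prescribing the set of accumulation points}

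For a class $\K$ and integers $a,b\geq0$, let $\K[a,b]$ consist of all pairs that are at most $(a,K_b)\oplus L$ for some $L\in\K$.
Then
\[
f_{\K[a,b]}(\lambda)=a+\frac b{1+\lambda}+f_\K(\lambda).
\]

\begin{lemma}\label{lem:closure}
A finite union of admissible classes is admissible.
If $\K$ is admissible, then so is $\K[a,b]$.
\end{lemma}
\begin{proof}
Properties I and II are clear in both cases.
For a union, III follows by taking the union of the witnesses, and IV follows from the pigeonhole principle.

We have $(w,G)\in\K[a,b]$ if and only if $((w-a)_+,G-S)\in\K$ for some set $S$ of at most $b$ vertices.
This gives III when $b=0$, and we continue by induction on $b$.
Let $(w,G)\notin\K[a,b+1]$.
Take a witness $U$ for $(w,G)\notin\K[a,b]$ and, for each $u\in U$, a witness $U_u$ for $(w,G-u)\notin\K[a,b]$.
After any one vertex is deleted, the union of these sets still contains one of them.
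So this union is a witness of bounded size for $\K[a,b+1]$.

For IV, suppose that $(w,G\vee\overline{K_m})\in\K[a,b]$ for all $m$.
By the pigeonhole principle, a single set $S\subseteq V(G)$ with $|S|\leq b$ satisfies $((w-a)_+,(G-S)\vee\overline{K_m})\in\K$ for all $m$.
Hence $((w-a)_++1,G-S)\in\K$, and so $(w+1,G)\in\K[a,b]$.
\end{proof}

\begin{prop}\label{prop:glue}
For every finite $S\subseteq\Afin\cap[0,1/2)$, there is a finite family $\F$ with $\Acc(\F)\cap[0,1/2)=S$.
\end{prop}
\begin{proof}
We express $S$, and all functions and accumulation points, in the coordinate $\xi=1/(1+\lambda)=p/(1-p)\in[0,1]$.
Each $s\in S$ is an accumulation point of an admissible class, and this class has only finitely many accumulation points.
Choose disjoint closed intervals with rational endpoints, one for each $s\in S$, so that the interval for $s$ is a neighborhood of $s$ in $[0,1]$ and contains no other accumulation point of that class.
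To the closures of the remaining intervals, assign the finite admissible class $\{(0,\emptyset),(1,\emptyset)\}$.

We now have intervals $I_i=[\xi_{i-1},\xi_i]$ covering $[0,1]$ and admissible classes $\K_i$.
Choose $\delta>0$ with two properties.
First, the accumulation points of $\K_i$ within distance $2\delta$ of $I_i$ are exactly the points of $S\cap I_i$.
Second, each point of $S$ is at distance more than $2\delta$ from every interval but its own.

Let $c_i=\sum_{j\geq i}\xi_j$ and $\ell_i(\xi)=c_i+i\xi$.
Since $\ell_{i+1}-\ell_i=\xi-\xi_i$, we have $\ell_i=\max_j\ell_j$ exactly on $I_i$.
Let $M$ be a large common multiple of the denominators of the $\xi_j$, and put
\[
\K=\bigcup_i\K_i[Mc_i,Mi],\qquad\text{so that}\qquad f_\K=\max_i\bigl(M\ell_i+f_{\K_i}\bigr).
\]
The functions $f_{\K_i}$ are bounded.
So, for large $M$, the $i$th term attains the maximum only within distance $\delta$ of $I_i$.

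Near a point outside $S$, only classes $\K_i$ that are regular at that point contribute, so the point is regular for $\K$.
Near $s\in S\cap I_i$, only the $i$th term attains the maximum.
A finite subclass computing $f_\K$ there would give a finite subclass of $\K_i$ computing $f_{\K_i}$, so $s$ is an accumulation point of $\K$.
By Lemmas~\ref{lem:admissible} and~\ref{lem:closure}, $\K=\K_\F$ for a finite $\F$.
\end{proof}

\section{One forbidden graph}\label{sec:single}

We prove a version of Theorem~\ref{thm:single} in which the two halves of $[0,1]$ are prescribed separately.

\begin{theorem}\label{thm:twosided}
Let $\F_0,\F_1$ be finite families.
There are a graph $H$ and positive integers $a_0,a_1$ such that
\[
f_{\K_{\{H\}}}=a_0+f_{\K_{\F_0}}\qquad\text{and}\qquad f_{\K_{\{\overline H\}}}=a_1+f_{\K_{\F_1}}
\]
on $[0,\infty)$.
Moreover, $\Acc(H)$ agrees with $\Acc(\F_0)$ on $[0,1/2)$, and $\Acc(\overline H)$ agrees with $\Acc(\F_1)$ on $[0,1/2)$.
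\end{theorem}

Fix, for now, a finite family $\F$ whose members have at most $t$ vertices.

\begin{defn}
A graph $Q$ is \emph{$j$-forcing} if, for every pair $L$, the relation $Q\mapsto(j,\emptyset)\oplus L$ implies $\F\mapsto L$.
\end{defn}

Each $F\in\F$ is $0$-forcing.
Let $F^+$ be obtained from $F$ by blowing up each vertex into a clique of order $t+1$.
Deleting $t$ independent sets from $F^+$ leaves an induced copy of $F$, so $F^+$ is $t$-forcing.
Note also that $F\mapsto(0,G)$ implies $F^+\mapsto(0,G)$.

\begin{lemma}\label{lem:join}
If $Q$ is $j$-forcing, then $Q\vee K_k(t)$ is $(j+k)$-forcing.
\end{lemma}
\begin{proof}
By induction we may take $k=1$.
Suppose that $Q\vee\overline{K_t}\mapsto(j+1+w,G)$; we must show that $\F\mapsto(w,G)$.
A white vertex that receives a vertex of $\overline{K_t}$ receives nothing from $Q$.
If there is such a vertex, then $Q\mapsto(j+w,G)$ and we are done.

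Otherwise $\overline{K_t}$ is sent onto a set $P$ of $t$ black vertices.
Let $U$ be the set of black vertices used by $Q$.
Each vertex of $P$ is adjacent to every vertex of $U$ other than itself.
Since $Q$ is $j$-forcing, some $F\in\F$ embeds in $(w+1,G[U])$.
Suppose that $i$ vertices of $F$ go to the last white vertex.
The other vertices use at most $t-i$ vertices of $P$.
So these $i$ vertices can be moved to distinct unused vertices of $P$, and $F\mapsto(w,G)$.
\end{proof}

The next lemma merges two forcing graphs so that either one can be left over after the white vertices are filled.

\begin{lemma}\label{lem:or}
Let $Q_1,Q_2$ be $j$-forcing.
For large $n$, there is a $(j+n)$-forcing graph $Q$ that contains $Q_1$ and $Q_2$ as induced subgraphs, such that $Q-V(Q_1)$ and $Q-V(Q_2)$ are both $n$-colorable.
\end{lemma}
\begin{proof}
Let $q=\max\{|Q_1|,|Q_2|\}$.
Take an $n\times n$ array of \emph{cells}, each an independent set of size $t$.
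Join two cells completely if they lie in different rows and different columns.
Add disjoint copies of $Q_1$ and $Q_2$.
Assign distinct columns to the vertices of $Q_1$, and join each of these vertices to all cells outside its column.
Do the same for $Q_2$ using rows.
In the resulting graph $Q$, the rows give an $n$-coloring of $Q-V(Q_1)$ and the columns give an $n$-coloring of $Q-V(Q_2)$.

Suppose that $Q\mapsto(j+n,\emptyset)\oplus L$.
Call the independent sets sent to the first $j+n$ white vertices \emph{colors}.
The cells meeting a color pairwise share a row or a column, so they all lie in one row or in one column.
A color meeting at least two cells is accordingly a \emph{row color} or a \emph{column color}.
A row color meets two columns, so it contains no vertex of $Q_1$.

Suppose that $u$ rows have no row color and $v$ columns have no column color.
By symmetry, assume that $u\leq v$.
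Counting colors gives $(n-u)+(n-v)\leq n+j$, so $v\geq(n-j)/2$.
The $u\times v$ subarray formed by these rows and columns meets no row color and no column color.

If $v\geq u+q$, choose $u$ cells of the subarray in distinct rows and columns, avoiding the columns assigned to $Q_1$.
Together with $Q_1$ they induce $Q_1\vee K_u(t)$.
This graph avoids all row colors, of which there are at least $n-u$, so it embeds in $(j+u,\emptyset)\oplus L$.
Lemma~\ref{lem:join} gives $\F\mapsto L$.

If $v<u+q$, then $u,v\geq n/3$ for large $n$.
At most $n+j$ cells of the subarray meet a color.
Choose $t$ of its cells at random in distinct rows and columns.
The expected number that meet a color is at most $9t(n+j)/n^2<1$, so $K_t(t)\mapsto L$.
In this embedding, each part either uses a white vertex that no other part uses, or uses $t$ distinct black vertices.
So we can pick one vertex from each part with distinct images.
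Hence $L=(w,G)$ satisfies $w+\omega(G)\geq t$, and again $\F\mapsto L$.
\end{proof}

\begin{lemma}\label{lem:gadget}
There are an integer $c\geq t$ and a $c$-forcing graph $Q$ with the following property: if $w\geq c-t$ and $\F\mapsto((w-c)_+,G)$, then $Q\mapsto(w,G)$.
\end{lemma}
\begin{proof}
Merge the graphs $F$ and $F^+$, for all $F\in\F$, one at a time using Lemma~\ref{lem:or}.
Before each merge, use Lemma~\ref{lem:join} to make the two forcing parameters equal.
Each operation raises the forcing parameter of a graph by some $k$ and adds a $k$-colorable set of vertices to it.
We end with a $c$-forcing graph $Q$, where $c\geq t$, containing induced copies of each $F$ and $F^+$ such that
\[
\chi(Q-V(F))\leq c\qquad\text{and}\qquad\chi(Q-V(F^+))\leq c-t.
\]
Suppose that $F\mapsto((w-c)_+,G)$.
If $w\geq c$, then the first inequality gives $Q\mapsto(w,G)$.
If $c-t\leq w<c$, then $F^+\mapsto(0,G)$, and the second inequality gives the same conclusion.
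\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twosided}]
Let $t$ bound the orders of the members of both families.
For $i\in\{0,1\}$, let $c_i$ and $Q_i$ be given by Lemma~\ref{lem:gadget} for $\F_i$.
Let $d_i=f_{\K_{\F_i}}(0)$, which is the largest value of $w+\omega(G)$ on $\K_{\F_i}$.
Fix an integer $k>\max\{2t,|Q_0|,|Q_1|\}$.
Choose $n_0,n_1\geq k$ so that the numbers $a_i=c_i+n_i$ satisfy
\begin{equation}\label{eq:param}
a_0+d_0=a_1+d_1\qquad\text{and}\qquad a_0-2k\geq\max\{8k^2,\ 3d_0,\ 2n_1/3\}.
\end{equation}
This is possible because the first condition only fixes $n_1-n_0$.
By Lemma~\ref{lem:join}, the graph $H_i=Q_i\vee K_{n_i}(t)$ is $a_i$-forcing for $\F_i$.

Name $k$ of the parts of $K_{n_i}(t)$ as $P^i_s$ for $s\in\Z_k$.
Partition $H_i$ into cliques $C^i_s$ for $s\in\Z_k$, by putting the vertices of $Q_i$ in distinct cliques and the vertices of each part in distinct cliques.
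We can do this so that
\[
P^i_s\subseteq C^i_{s+1}\cup\dots\cup C^i_{s+t}.
\]
Let $H$ be the disjoint union of $H_0$ and $\overline{H_1}$, together with all edges between $C^0_s$ and $P^1_s$ for each $s\in\Z_k$.

Each $P^1_s\cup C^0_s$ is a clique of $H$.
Each $P^0_s\cup C^1_s$ is independent in $H$.
Indeed, an edge inside it would join $C^0_r$ to $P^1_r$ for some $r$.
Then both $r-s$ and $s-r$ would lie in $\{1,\dots,t\}$ modulo $k$, which is impossible as $k>2t$.
Consequently,
\begin{equation}\label{eq:colorable}
\chi(H-V(Q_0))\leq n_0\qquad\text{and}\qquad\chi(\overline H-V(Q_1))\leq n_1.
\end{equation}
We also have
\begin{equation}\label{eq:embed}
H\mapsto(2k,K_t),\qquad\overline H\mapsto(2k,K_t),\qquad H\mapsto(0,K_{2k}\vee\overline{K_{n_1}}).
\end{equation}
For the first embedding, cover each of $Q_0$ and $\overline{H_1}$ by $k$ independent sets, and cover $K_{n_0}(t)$ by $t$ cliques.
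The second is symmetric.
For the third, cover each of $H_0$ and $\overline{Q_1}$ by $k$ cliques; what remains is a disjoint union of $n_1$ cliques.

Since $H$ contains $H_0$ as an induced subgraph, $(a_0,\emptyset)\oplus L\in\K_{\{H\}}$ for every $L\in\K_{\F_0}$.
The assertions about $H$ and $\F_0$ therefore follow from the next claim, which lets us exchange finite subclasses in the other direction too.

\begin{claim}
For every $(w,G)\in\K_{\{H\}}$ there is $L\in\K_{\F_0}$ such that $\nu_\lambda(w,G)\leq a_0+\nu_\lambda(L)$ for all $\lambda\geq0$.
\end{claim}
\begin{proof}
Suppose first that $w\geq a_0-t$.
By \eqref{eq:colorable}, $Q_0\not\mapsto(w-n_0,G)$.
Lemma~\ref{lem:gadget} then shows that $L=((w-a_0)_+,G)$ lies in $\K_{\F_0}$, and this $L$ works.
The same argument applies to $\overline H$ and $\F_1$.

Next we show that every $(w,G)\in\K_{\{H\}}$, with $r=\omega(G)$, satisfies
\begin{equation}\label{eq:half}
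w+r\leq a_0+d_0.
\end{equation}
We have $H\not\mapsto(w,K_r)$, and equivalently $\overline H\not\mapsto(r,K_w)$.
If $w\geq a_0-t$ or $r\geq a_1-t$, then \eqref{eq:half} follows from the previous paragraph at $\lambda=0$ and \eqref{eq:param}.
Suppose that neither holds.
If $r<t$ or $w<t$, then $w+r<\max\{a_0,a_1\}$.
If $r,w\geq t$, then \eqref{eq:embed} gives $w,r<2k$.
In both cases \eqref{eq:half} holds.

Now suppose that $w<a_0-t$.
Some pair $L=(w',K_b)\in\K_{\F_0}$ has $w'+b=d_0$, and it satisfies $\nu_\lambda(L)\geq d_0/(1+\lambda)$.
Assume for a contradiction that, for some $\lambda\geq0$,
\begin{equation}\label{eq:toobig}
w+\nu_\lambda(G)>a_0+\frac{d_0}{1+\lambda}.
\end{equation}
Deleting vertices, we may assume that $G$ is $\lambda$-core, with maximizer $x$.
Write $\nu=\nu_\lambda(G)$ and $r=\omega(G)$.
Then $r\geq\nu>t$, so $w<2k$ by \eqref{eq:embed}, and hence $r\geq\nu>a_0-2k$.

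Pick $2k$ vertices of $G$ independently from the distribution $x/\nu$.
Since $Nx=\one$, a fixed vertex is equal or nonadjacent to a random one with probability at most $1/\nu$.
So, for each fixed vertex $u$, the chosen vertices and $u$ form a $K_{2k+1}$ with probability at least $1-4k^2/\nu\geq1/2$.
Hence some $K_{2k}$ in $G$ has at least $|G|/2$ common neighbors.
By \eqref{eq:embed} and \eqref{eq:param}, $|G|<2n_1\leq3r$.
Proposition~\ref{prop:basic}(b) and the bound $r\geq3d_0$ now give
\[
\nu\leq\frac r{1+\lambda/3}=r-\frac{r\lambda}{3+\lambda}\leq r-\frac{d_0\lambda}{1+\lambda}.
\]
Together with \eqref{eq:half}, this contradicts \eqref{eq:toobig}.
\end{proof}

Taking $n_0$ and $n_1$ large enough, we may assume that \eqref{eq:param} also holds with the indices $0$ and $1$ exchanged.
The proof of \eqref{eq:embed} did not depend on the edges between $H_0$ and $\overline{H_1}$, so it also gives $\overline H\mapsto(0,K_{2k}\vee\overline{K_{n_0}})$.
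The assertions about $\overline H$ and $\F_1$ thus follow by the same argument.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Apply Theorem~\ref{thm:twosided} with $\F_0=\F$ and $\F_1=\overline\F$, and use \eqref{eq:f}.
Comparing the two identities at $p=1/2$ shows that $a_0=a_1$.
\end{proof}

\begin{proof}[Proof of the second assertion of Theorem~\ref{thm:main}]
Recall that $\Afin$ is symmetric about $1/2$ and does not contain $1/2$.
Proposition~\ref{prop:glue} gives finite families $\F_0$ and $\F_1$ whose accumulation points in $[0,1/2)$ are $S\cap[0,1/2)$ and $\{1-s:s\in S,\ s>1/2\}$, respectively.
The graph $H$ from Theorem~\ref{thm:twosided} has $\Acc(H)=S$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The gap between the two parts of Theorem~\ref{thm:spectral} is the situation in Theorem~\ref{thm:structure}(b), where a finite graph and an infinite graph with a summable eigenvector are both extremal in one link.

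\begin{question}
If $p\in\Afin\cap(0,1/2)$, is there always a local class $\CC$ with $\rho(\CC)=1/p-2$ in which the supremum is not attained?
\end{question}

The graphs produced by Lemma~\ref{lem:admissible} and Section~\ref{sec:single} are very large, and Theorem~\ref{thm:multi} excludes some natural small candidates.

\begin{question}
What is the least order of a graph $H$ for which $\Forb(H)$ has an accumulation point in $(0,1)$?
How quickly can $|\Acc(H)|$ grow with the order of $H$?
\end{question}

\end{document}
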